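# Convergence and Accuracy of the TC and TCL Expressions of Complex Admittance at Every Order

Claude

*Autonomous unpublished manuscript*

## Abstract

The accuracy of perturbative expressions of the complex admittance is studied for a quantum system coupled to a Gaussian heat reservoir. Let Γ be the interaction rate and τ the correlation time. The time-convolutionless (TCL) equation of order 2n is proved to hold with a residual of at most Γ(8Γτ)ⁿ, at all times and for any system Hamiltonian. For exponentially decaying correlations the TCL expansion therefore converges when Γτ ≤ 1/8, whereas the best previous estimate left a residual of order exp(−2/√(Γτ)). Below an explicit coupling strength, the admittances obtained for a relaxing system from the time-convolution (TC) and TCL equations are shown to converge geometrically to the exact one. The convergence is uniform in frequency and includes the initial system–reservoir correlation. The leading error at resonance is derived at every order, and gives a criterion for choosing between the methods. Two examples show that commutativity of the interaction with the system Hamiltonian does not decide this choice.

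## I. Introduction

The position and width of a resonance line are read from the complex admittance, which the Kubo formula expresses through an equilibrium correlation function [1]. For a system in contact with a heat reservoir, this function is usually evaluated from a time-convolution (TC) equation [2] or a time-convolutionless (TCL) equation [3]. Either equation has to be truncated in powers of the coupling constant λ.

Saeki, Uchiyama, Mori and Miyashita [4] compared four ways of doing so:

1. the relaxation TC method;
2. the relaxation TCL method (RTCL);
3. the TC equation with external driving terms (TCE);
4. the TCL equation with external driving terms (TCLE).

They found that the first and third are identical, and that all four have the same term of order λ². They also gave formal expressions at higher orders. From two solvable models they suggested that TCL may be preferable when the interaction commutes with the system Hamiltonian, and TC when it does not. The accuracy of the expressions was left open. Agreement of Taylor coefficients does not settle it, because at resonance the admittance is of order λ⁻².

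Most rigorous work concerns the reduced state. The weak-coupling limit was established by Davies [5], and time-uniform bounds are now known for several lowest-order equations [6]. De Roeck and co-workers summed the irreducible diagrams that make up the TC kernel, for small coupling and exponentially decaying correlations, and also treated equilibrium correlation functions [7].

The TCL expansion is harder because it contains the inverse of the reduced evolution. Nestmann, Bruch and Wegewijs related it to the TC kernel by a fixed-point equation, assuming that this inverse exists [8]. For algebraically decaying correlations, its terms can diverge at long times [9]. The strongest general estimate we know is that of Agerskov and Nathan [10], who extended Ref. [11]. They constructed time-local equations whose error bounds grow factorially with the order. At the order they select, the residual is bounded by Γ exp[−2/√(Γτ) + O(1)].

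In this paper we remove the factorial growth. This improves the bound of Ref. [10] under its own moment assumption, and it gives an exact time-local equation at finite coupling when the correlations decay exponentially. We then use the estimate to answer the question of accuracy raised in Ref. [4].

Section II specifies the model, and Section III defines the admittances. Section IV bounds the higher order expansions (Result 1). Section V derives the errors of the admittances (Results 2 and 3). Section VI treats three models, and Section VII contains concluding remarks.

## II. Model

We set ħ = 1 and take

$$H=H_S+H_R+H_{SR},\qquad H_{SR}=\lambda\sum_p X_pR_p,\qquad x=\lambda^2. \tag{1}$$

The system has finitely many levels, and each $X_p$ has operator norm at most 1. The $R_p$ are linear in the boson operators of the reservoir. The sum is Hermitian, although its terms need not be. We write $L=[H,\cdot\,]$ and $L_S=[H_S,\cdot\,]$. The symbol $\|\cdot\|$ denotes the trace norm, or the norm it induces on superoperators.

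### A. The reservoir

The reservoir state $\rho_R$ is stationary and Gaussian with zero mean. Its correlation functions $J_{pq}(t)=\langle R_p(t)R_q\rangle$ are bounded and continuous. We choose an integrable function $k$ such that

$$k(u)\ge 2\sum_{p,q}\big(|J_{pq}(u)|+|J_{pq}(-u)|\big)\qquad(u\ge0), \tag{2}$$

and put

$$g=\int_0^\infty k(u)\,du,\qquad \Gamma=xg,\qquad \mu_j=\frac1g\int_0^\infty u^jk(u)\,du. \tag{3}$$

For Hermitian $R_p$ and equality in (2), these are the $\Gamma$ and $\mu_j$ of Ref. [10]. Two conditions will be used.

**(Mₙ)** $\mu_j\le j!\,\tau^j$ for $1\le j\le n$.

**(E)** The reservoir is thermal at inverse temperature $\beta<\infty$, and $\sum_{p,q}|J_{pq}(t)|\le(g/4\tau)e^{-|t|/\tau}$.

Under (E) we take $k(u)=(g/\tau)e^{-u/\tau}$, so that (Mₙ) holds for all $n$.

### B. Diagrams

Let $\Phi(t)\rho=\mathrm{tr}_R\,e^{-iLt}(\rho\otimes\rho_R)$. In the interaction picture, Wick's theorem writes the Dyson series of $\Phi(t)$ as a sum over sets of *chords* $[s_i,t_i]\subset[0,t]$.

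Each end of a chord multiplies the system operator by $-iX_p$ from the left or by $iX_p$ from the right. These multiplications are performed in time order. A chord carries the factor $xJ_{pq}(t_i-s_i)$ if its earlier end acts from the left, and $xJ_{qp}(s_i-t_i)$ otherwise.

The multiplications do not increase the trace norm. After summation over indices and sides, a diagram is therefore bounded by $\prod_i|x|k(t_i-s_i)$. Hence $\Phi(t)$ is entire in $x$, and $\|\Phi(t)\|\le e^{|x|gt}$. A continuum reservoir is understood as a limit of finite ones, taken term by term in these absolutely convergent series.

## III. Complex admittance

Let $A$ and $B$ be system operators of operator norm 1. Let $\rho_{TE}$ and $\rho_S$ be the Gibbs states of $H$ and $H_S$. With the notation $F[\omega]=\int_0^\infty e^{i\omega t}F(t)\,dt$, the Kubo formula reads

$$\chi(\omega)=i\,\mathrm{tr}\,B\,a[\omega],\qquad a(t)=\mathrm{tr}_R\,e^{-iLt}[A,\rho_{TE}]. \tag{4}$$

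### A. Exact expressions

The TC and TCL equations are

$$\dot a(t)=-iL_Sa(t)+\int_0^tK(t-s)a(s)\,ds+\bar I(t), \tag{5}$$

$$\dot a(t)=\{-iL_S+C(t)\}a(t)+I(t). \tag{6}$$

The kernel $K$ and the collision operator $C(t)$ are fixed by requiring that $\Phi(t)$ obey the homogeneous equations. The equations then determine $\bar I$ and $I$, which describe the initial correlation. All four quantities thus agree, order by order, with the projection-operator expressions of Ref. [4].

We put $C=C(\infty)$, whose existence is proved in Appendix A, and

$$\delta C(t)=C(t)-C,\qquad S(t)=I(t)+\delta C(t)\,a(t). \tag{7}$$

Transforming (5) and (6) gives

$$a[\omega]=\bar G(\omega)\{a(0)+\bar I[\omega]\}=G(\omega)\{a(0)+S[\omega]\}, \tag{8}$$

$$\bar G(\omega)=\{i(L_S-\omega)-K[\omega]\}^{-1},\qquad G(\omega)=\{i(L_S-\omega)-C\}^{-1}. \tag{9}$$

The second form in (8) is that of the TCLE method. Indeed, the response to a force $e^{-i\omega t}$ switched on at $t=0$ is $\rho_1(t)=i\int_0^ta(u)e^{-i\omega(t-u)}du$. It obeys

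$$\dot\rho_1=\{-iL_S+C(t)\}\rho_1+ia(0)e^{-i\omega t}+D(t),$$

where

$$e^{i\omega t}D(t)=i\int_0^t\{I(u)+(C(u)-C(t))a(u)\}e^{i\omega u}du.$$

By the estimates (25) below, this tends to $iS[\omega]$, uniformly for small complex $x$. Thus $iS[\omega]$ is the interference term of Ref. [4].

### B. Truncated expressions

For a power series $F=\sum_mx^mF_m$ we write $F_{\le n}=\sum_{m\le n}x^mF_m$. Let $\bar G_n$ and $G_n$ be the resolvents (9) with $K_{\le n}$ and $C_{\le n}$ in place of $K$ and $C$. The admittances of order $\lambda^{2n}$ given in Ref. [4] are

$$\chi_n^{\rm TC}=i\,\mathrm{tr}\,B\,\bar G_n(\omega)\{a_{\le n}(0)+\bar I_{\le n}[\omega]\}, \tag{10}$$

$$\chi_n^{\rm TCLE}=i\,\mathrm{tr}\,B\,G_n(\omega)\{a_{\le n}(0)+S_{\le n}[\omega]\}, \tag{11}$$

$$\chi_n^{\rm RTCL}=i\,\mathrm{tr}\,B\,\tilde a[\omega]. \tag{12}$$

Here $\tilde a$ solves (6) with $C_{\le n}(t)$, $I_{\le n}(t)$ and the initial value $a_{\le n}(0)$. Equation (10) represents both the relaxation TC method and the TCE method. The Born approximation is $n=1$.

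## IV. Higher order expansions

In this section we work in the interaction picture. The reservoir need not be thermal, $H_S$ may depend on time, and the number of levels plays no role. We write $\rho(t)=\Phi(t)\rho(0)$ with $\|\rho(0)\|\le1$.

### A. Expansion of the TC kernel

A diagram of $\dot\Phi(t)$ has a chord ending at $t$. Number the chords so that $t=t_1>t_2>\cdots$. We call the first $m$ chords *irreducible* if

$$t_{j+1}>\min(s_1,\dots,s_j)\qquad(1\le j<m).$$

Take the largest such $m$ and let $s=\min_{j\le m}s_j$. The other chords form an arbitrary diagram on $[0,s]$. Hence

$$\dot\Phi(t)=\sum_{m\ge1}x^m\int_0^tK_m(t,s)\Phi(s)\,ds, \tag{13}$$

where $K_m(t,s)$ is the sum of the irreducible diagrams with $m$ chords that span $[s,t]$. We have $\|K_m(t,s)\|\le k_m(t-s)$, where $k_m$ is the same sum with the scalar weight $\prod_i k(t_i-s_i)$.

To estimate $k_m$, label the chords arbitrarily and divide by $m!$. Fix their lengths $u_1,\dots,u_m$ and put $U=\sum_i u_i$. In an irreducible diagram, every chord but the latest has its right end inside a chord that ends later. Choosing one such chord as its parent produces a rooted tree on $\{1,\dots,m\}$.

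The positions compatible with a given tree have volume at most $\prod_iu_i^{d_i}$, where $d_i$ is the number of children of $i$. By Cayley's formula [12], the sum of $\prod_iu_i^{d_i}$ over all rooted trees is $U^{m-1}$. The span of the diagram is at most $U$. Therefore, for $j\ge0$,

$$\int_0^\infty u^jk_m(u)\,du\le\frac1{m!}\int U^{m-1+j}\prod_{i=1}^mk(u_i)\,du_i. \tag{14}$$

In particular,

$$\int_0^t\|K_m(t,s)\|\,ds\le b_m,\qquad b_m:=\frac1{m!}\int U^{m-1}\prod_{i=1}^mk(u_i)\,du_i. \tag{15}$$

We next consider the residual $\bar\xi_n(t)=\dot\rho(t)-\int_0^tK_{\le n}(t,s)\rho(s)\,ds$ for real $\lambda$. It consists of the diagrams whose first $n+1$ chords are irreducible.

Fix these chords, with their indices and sides. The others form an arbitrary diagram on $[0,t_{n+1}]$. Their sum is the partial trace of the unitary evolution of the total system up to $t_{n+1}$, interrupted and followed by the multiplications belonging to the fixed chords. None of these operations increases the trace norm. Unitarity is used in the same way in Refs. [10,11]. We obtain, for $n\ge0$,

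$$\|\bar\xi_n(t)\|\le x^{n+1}\int_0^\infty k_{n+1}(u)\,du\le x^{n+1}b_{n+1}. \tag{16}$$

### B. Expansion of the collision operator

As formal series in $x$, let $C(t)=\dot\Phi(t)\Phi(t)^{-1}$ and $V(s,t)=\Phi(s)\Phi(t)^{-1}$. Then

$$C(t)=\int_0^tK(t,s)V(s,t)\,ds,\qquad V(s,t)=1-\int_s^tC(r)V(r,t)\,dr. \tag{17}$$

This is the fixed-point relation of Ref. [8]. We compare it with a scalar equation.

Let $\hat k(z)=\int_0^\infty k(u)e^{zu}du$, regarded as a formal series in $z$. Lagrange's inversion formula [12] states that the solution of $y=x\phi(y)$ has the coefficients $y_m=m^{-1}[w^{m-1}]\phi(w)^m$, where $[w^j]$ extracts the coefficient of $w^j$. Thus the solution of $\kappa=x\hat k(z+\kappa)$ is

$$\kappa(z)=\sum_{m\ge1}\frac{x^m}{m!}\int U^{m-1}e^{zU}\prod_{i=1}^mk(u_i)\,du_i.$$

By (14), it dominates $\sum_mx^m\int k_m(u)e^{zu}du$ coefficient by coefficient.

Now define $\gamma=\sum_{m\ge1}x^m\gamma_m$ by

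$$\gamma=x\hat k(2\gamma),\qquad\text{so that}\qquad\gamma_m=2^{m-1}b_m. \tag{18}$$

Uniqueness of the solution $\kappa$ gives $\kappa(\gamma)=\gamma$. Write $e^{\gamma u}=\sum_jx^jv_j(u)$. The coefficients of $\gamma$ are nonnegative, so

$$\sum_{l=1}^m\int_0^\infty k_l(u)v_{m-l}(u)\,du\le\gamma_m,\qquad v_m(u)=\sum_{l=1}^m\gamma_l\int_0^uv_{m-l}(r)\,dr. \tag{19}$$

The second relation is the coefficient of $x^m$ in $e^{\gamma u}=1+\gamma\int_0^ue^{\gamma r}dr$. Since $v_j$ is a polynomial of degree $j$, only the moments up to $\mu_{m-1}$ enter (19).

The terms of order $m\ge1$ in (17) are

$$C_m(t)=\sum_{l=1}^m\int_0^tK_l(t,s)V_{m-l}(s,t)\,ds,\qquad V_m(s,t)=-\sum_{l=1}^m\int_s^tC_l(r)V_{m-l}(r,t)\,dr. \tag{20}$$

Starting from $V_0=1$ and $v_0=1$, induction with (19) yields

$$\|C_m(t)\|\le\gamma_m,\qquad\|V_m(s,t)\|\le v_m(t-s). \tag{21}$$

### C. Residual of the TCL equation

The remainders obey the same recursion as the coefficients. Define

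$$\xi_n(t)=\dot\rho(t)-C_{\le n}(t)\rho(t),\qquad\eta_n(s,t)=\rho(s)-V_{\le n}(s,t)\rho(t).$$

Insert $\rho(s)=V_{\le n-l}(s,t)\rho(t)+\eta_{n-l}(s,t)$ into the term $K_l\,\rho(s)$ of the TC equation. Make the same insertion in the term $C_l(r)\rho(r)$ of $\rho(s)-\rho(t)=-\int_s^t(C_{\le n}\rho+\xi_n)\,dr$. By (20), we find

$$\begin{aligned}\xi_n(t)&=\bar\xi_n(t)+\sum_{l=1}^nx^l\int_0^tK_l(t,s)\eta_{n-l}(s,t)\,ds,\\ \eta_n(s,t)&=-\int_s^t\Big\{\xi_n(r)+\sum_{l=1}^nx^lC_l(r)\eta_{n-l}(r,t)\Big\}dr.\end{aligned} \tag{22}$$

Suppose that $\|\eta_j(s,t)\|\le x^{j+1}v_{j+1}(t-s)$ for all $j<n$. The first line of (22), with (16) and (19), gives $\|\xi_n\|\le x^{n+1}\gamma_{n+1}$. The second line then gives $\|\eta_n(s,t)\|\le x^{n+1}v_{n+1}(t-s)$. For $n=0$ the sums are empty, so both bounds hold for every $n$.

Finally, under (Mₙ) the coefficients of $\hat k(w)$ up to $w^n$ are bounded by those of $g/(1-\tau w)$. Hence

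$$b_{n+1}=\frac{[w^n]\,\hat k(w)^{n+1}}{n+1}\le \mathrm{Cat}_n\,g^{n+1}\tau^n,\qquad \mathrm{Cat}_n=\frac1{n+1}\binom{2n}{n}.$$

The Catalan numbers satisfy $\mathrm{Cat}_n\le4^n$ and $\sum_{n\ge0}\mathrm{Cat}_n4^{-n}=2$. We have thus proved the following.

**Result 1.** *Under (Mₙ), for every $t\ge0$ and every coupling strength,*

$$\|\bar\xi_n(t)\|\le\Gamma\,\mathrm{Cat}_n(\Gamma\tau)^n,\qquad\|\xi_n(t)\|\le\Gamma\,\mathrm{Cat}_n(2\Gamma\tau)^n\le\Gamma(8\Gamma\tau)^n. \tag{23}$$

*If (Mₙ) holds for all $n$ and $\Gamma\tau\le1/8$, the TCL series converges absolutely and uniformly in $t$, with $\|C(t)\|\le2\Gamma$. The equation $\dot\Phi=C(t)\Phi$ is then exact, and consequently $\Phi(t)$ is invertible at all times.*

Reference [10] assumes (Mₙ) with $n=\lceil2/\sqrt{\Gamma\tau}\,\rceil$. Under that assumption alone, and for $8\Gamma\tau<1$, (23) gives

$$\|\xi_n(t)\|\le\Gamma\exp\Big[-\frac{2}{\sqrt{\Gamma\tau}}\ln\frac1{8\Gamma\tau}\Big].$$

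The exponent of Ref. [10] is thus improved by a factor that diverges at weak coupling.

## V. Relations among admittances

We return to the Schrödinger picture with constant $H_S$, assume (E), and take $\tau$ as the unit of time. Put

$$x_0=\frac1{g(24+\beta^2)},\qquad\varepsilon_n=\frac{(x/x_0)^{n+1}}{1-x/x_0}. \tag{24}$$

In ordinary units, $x<x_0$ means $\Gamma\tau\,(24+\beta^2/\tau^2)<1$. The letter $c$ denotes purely numerical constants.

Appendix A shows that the quantities of Section III below are analytic in $x$, and that for complex $|x|\le x_0$

$$\begin{gathered}\int_0^\infty\|K(u)\|e^{u/2}du\le\tfrac18,\qquad\sum_m|x|^m\|C_m(t)\|\le\tfrac1{16},\qquad\|\delta C(t)\|\le\tfrac14e^{-t/4},\\ \|a(t)\|\le ce^{t/24},\qquad\|\bar I(t)\|+\|I(t)\|+\|S(t)\|\le ce^{-t/8}.\end{gathered} \tag{25}$$

By Cauchy's estimate, an analytic $F$ bounded by $M$ on this disc satisfies $\|F-F_{\le n}\|\le M\varepsilon_n$ for $0<x<x_0$.

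### A. Convergence at finite coupling

Let $\mathcal V$ be a space of system operators that contains $a(t)$ and is invariant under $\Phi(t)$, for all $t$ and $x$. The traceless operators always form such a space, and a symmetry may provide a smaller one. The operators $L_S$, $K$ and $C(t)$ and their Taylor coefficients preserve $\mathcal V$, and the inhomogeneous terms lie in it. From now on, superoperators are restricted to $\mathcal V$.

To exclude undamped lines, we assume that the system relaxes.

**(R)** All eigenvalues of $-iL_S+C$ on $\mathcal V$ have negative real parts.

Then $G_*=\sup_{\mathrm{Im}\,\omega\ge0}\|G(\omega)\|$ is finite.

Both $a$ and $\Phi$ solve equations with the stable constant generator $-iL_S+C$. Their sources, $S$ and $\delta C\,\Phi$, decay exponentially. Hence $a$ and $\Phi$ decay exponentially, and (8) holds for $\mathrm{Im}\,\omega\ge0$. Moreover,

$$\bar G(\omega)=\Phi[\omega]=G(\omega)\{1+(\delta C\,\Phi)[\omega]\},\qquad\|\bar G(\omega)\|\le3\|G(\omega)\|, \tag{26}$$

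where we used (25) and $\|\Phi(t)\|\le e^{t/24}$.

Truncation changes each of $K[\omega]$, $C$, $a(0)$, $\bar I[\omega]$ and $S[\omega]$ by at most $c\varepsilon_n$. Suppose that $\varepsilon_n(1+G_*)$ is below a sufficiently small numerical constant. The Neumann series then shows that $\bar G_n$ and $G_n$ exist for $\mathrm{Im}\,\omega\ge0$, with norms at most $c\|G(\omega)\|$. In particular, $-iL_S+C_{\le n}$ is stable. The identities

$$\bar G-\bar G_n=\bar G\,(K-K_{\le n})[\omega]\,\bar G_n,\qquad G-G_n=G\,(C-C_{\le n})\,G_n \tag{27}$$

bound the errors of (10) and (11) by $c\varepsilon_n(\|G\|+\|G\|^2)$.

For the relaxation TCL method, the difference $\Delta=\tilde a-a$ satisfies

$$\dot\Delta=\{-iL_S+C_{\le n}(t)\}\Delta+\{C_{\le n}(t)-C(t)\}a+I_{\le n}-I.$$

The initial value is at most $c\varepsilon_n$ in norm, and the source is at most $c\varepsilon_ne^{t/24}$. Since $e^{-iL_St}$ is an isometry and $\|C_{\le n}(t)\|\le1/16$, we get $\|\Delta(t)\|\le c\varepsilon_ne^{t/16}$.

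Now write the equation for $\tilde a$ with the constant generator $-iL_S+C_{\le n}$ and the source $\tilde S=I_{\le n}+\delta C_{\le n}\tilde a$. The difference

$$\tilde S-S=(I_{\le n}-I)+(\delta C_{\le n}-\delta C)a+\delta C_{\le n}\Delta$$

has norm at most $c\varepsilon_ne^{-t/8}$. Thus $\tilde a$ decays exponentially, and

$$\chi_n^{\rm RTCL}-\chi_n^{\rm TCLE}=i\,\mathrm{tr}\,B\,G_n(\omega)(\tilde S-S_{\le n})[\omega].$$

This contains only one resolvent, and the factor to its right has norm at most $c\varepsilon_n$. We arrive at the following statement.

**Result 2.** *Assume (E), (R) and $0<x<x_0$. There is a numerical constant $c$ such that, whenever $c\varepsilon_n(1+G_*)\le1$, each of the admittances (10)–(12) satisfies*

$$|\chi_n(\omega)-\chi(\omega)|\le c\,\varepsilon_n\big(\|G(\omega)\|+\|G(\omega)\|^2\big) \tag{28}$$

*for all real $\omega$. In addition,*

$$|\chi_n^{\rm RTCL}(\omega)-\chi_n^{\rm TCLE}(\omega)|\le c\,\varepsilon_n\|G(\omega)\|. \tag{29}$$

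*In particular, all four methods converge geometrically to the exact admittance as $n\to\infty$, uniformly in $\omega$.*

### B. The resonance region

Let $\Pi_\nu$ be the spectral projection of $L_S$ on $\mathcal V$ for the Bohr frequency $\nu$. Let $d(\omega)$ be the distance from $\omega$ to these frequencies. We impose the usual golden-rule condition on the Davies generator [5].

**(F)** For every $\nu$, the eigenvalues of $\Pi_\nu C_1\Pi_\nu$ on $\Pi_\nu\mathcal V$ have negative real parts.

Appendix B shows that, for small $x$, (F) implies (R) and

$$\|G(\omega)\|\le\frac{c'}{x+d(\omega)},\qquad G(\nu+xy)=\frac{r_\nu(y)}x+O(1). \tag{30}$$

Here $r_\nu(y)=(-iy-\Pi_\nu C_1\Pi_\nu)^{-1}\Pi_\nu$, the detuning $y$ is bounded, and $c'$ depends on the model.

Since $\varepsilon_1G_*=O(x)$, Result 2 applies to all $n\ge1$ at once when $x$ is small. The error is $O(x^{n+1})$ away from the lines and $O(x^{n-1})$ on them. A related loss of order is known for stationary states [13].

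The leading error follows from (27). By (26), (30) and the Neumann series, each of $\bar G$, $\bar G_n$ and $G_n$ equals $x^{-1}r_\nu(y)+O(1)$ at $\omega=\nu+xy$. The middle factors in (27) are $x^{n+1}K_{n+1}[\nu]$ and $x^{n+1}C_{n+1}$, up to $O(x^{n+2})$. The braces in (8) equal $[A,\rho_S]+O(x)$, and their truncation changes the admittance by $O(x^n)$. By (29), the two TCL methods differ by $O(x^n)$. Collecting these terms gives the third result.

**Result 3.** *Assume (E) and (F), and fix $n\ge1$. For $\omega=\nu+xy$ with bounded real $y$,*

$$\chi-\chi_n=i\,x^{n-1}\,\mathrm{tr}\,B\,r_\nu(y)\,E\,r_\nu(y)[A,\rho_S]+O(x^n). \tag{31}$$

*Here $E=K_{n+1}[\nu]$ for the two TC methods, and $E=C_{n+1}$ for the two TCL methods.*

For a nondegenerate line, define numbers $\bar\theta_m$ and $\theta_m$ by $\Pi_\nu K_m[\nu]\Pi_\nu=\bar\theta_m\Pi_\nu$ and $\Pi_\nu C_m\Pi_\nu=\theta_m\Pi_\nu$. With the line strength $w=\mathrm{tr}\,B\,\Pi_\nu[A,\rho_S]$, (31) becomes

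$$\chi-\chi_n=\frac{i\,w\,x^{n-1}}{(iy+\theta_1)^2}\times\begin{cases}\bar\theta_{n+1}&\text{(TC)}\\ \theta_{n+1}&\text{(TCL)}\end{cases}\quad+\;O(x^n). \tag{32}$$

Thus, for $w\neq0$ and weak coupling, TC is more accurate if $|\bar\theta_{n+1}|<|\theta_{n+1}|$, and TCL is more accurate if the reverse inequality holds. The limiting ratio of the errors is independent of the detuning and of $A$ and $B$.

## VI. Comparison with analytically tractable models

All three models below have the interaction $H_{SR}=\lambda(\sigma_+R+\sigma_-R^\dagger)$, with $\sigma_+=|1\rangle\langle0|$.

### (1) *A spin in a vacuum reservoir*

This solvable model [14] shows how far Result 1 could be improved. Let $H_S=\omega_0|1\rangle\langle1|$ and $\langle R(t)R^\dagger\rangle=f(t)e^{-i\omega_0t}$, with all other correlations zero. We allow mode frequencies on the whole real line, and take $f$ nonnegative, even and of positive type. Then $k=4f$.

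In the interaction picture, the amplitude of $|1\rangle$ obeys $\dot\varphi=-x\int_0^tf(u)\varphi(t-u)\,du$. The rate $h=-\dot\varphi/\varphi$ therefore satisfies

$$h(t)=x\int_0^tf(u)\exp\Big(\int_{t-u}^th(r)\,dr\Big)du.$$

By induction, its coefficients $h_m(t)$ are nonnegative and nondecreasing. By monotone convergence, their limits solve $h=x\int_0^\infty f(u)e^{hu}du$. Lagrange inversion gives $h_m(\infty)=4^{-m}b_m$.

The collision operator maps $|1\rangle\langle1|$ to $-2h(t)(|1\rangle\langle1|-|0\rangle\langle0|)$. Together with (21), this gives

$$4^{1-m}b_m\le\sup_t\|C_m(t)\|\le2^{m-1}b_m. \tag{33}$$

For every such $f$, the general bound is thus attained up to a constant factor in the coupling.

Keeping only the terms $u_i^{m-1}$ of $U^{m-1}$ gives $b_m\ge g^m\mu_{m-1}/(m-1)!$. Hence, in this family, uniform convergence at any nonzero coupling *requires* (Mₙ) for all $n$, with some $\tau$.

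For $f=(g/4\tau)e^{-|t|/\tau}$ we have $b_m=\mathrm{Cat}_{m-1}g^m\tau^{m-1}$, and uniform convergence fails when $\Gamma\tau>1$. The best universal threshold for $\Gamma\tau$ therefore lies between 1/8 and 1.

### (2) *A spin at finite temperature*

We keep the same $H_S$, which does not commute with $H_{SR}$. With $\tau=1$ and $f(t)=e^{-t^2/2}$, we take

$$\langle R(t)R^\dagger\rangle=p_0f(t+i\beta/2)e^{-i\omega_0t},\qquad\langle R^\dagger R(t)\rangle=p_1f(t-i\beta/2)e^{-i\omega_0t}, \tag{34}$$

and $\langle R(t)R\rangle=0$. Here $p_0+p_1=1$ and $p_1/p_0=e^{-\beta\omega_0}$. These functions have positive spectra and obey the Kubo–Martin–Schwinger condition. They describe a thermal reservoir satisfying (E).

Let $A=\sigma_+$ and $B=\sigma_-$, so that $w=\tanh(\beta\omega_0/2)$. The model is invariant under opposite phase rotations of $\sigma_+$ and $R$. We may therefore choose $\mathcal V=\mathbb C\sigma_+$, with $\nu=\omega_0$.

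On a one-dimensional $\mathcal V$, the stationary limit of (17) is $C=\int_0^\infty K(u)e^{i\nu u-Cu}du$. Its term of order $x^2$ is

$$\theta_2=\bar\theta_2-\theta_1\int_0^\infty uK_1(u)e^{i\nu u}du. \tag{35}$$

At fixed $\beta\omega_0$, these coefficients are continuous in $\beta$ by dominated convergence. We evaluate them in the narrow-band limit $\beta\to0$. Strict inequalities between them persist for small $\beta>0$.

Appendix C gives $\theta_1=-\sqrt{\pi/2}$, so that (F) holds, and

$$\bar\theta_2=\sqrt\pi\,\mathrm{sech}^2\frac{\beta\omega_0}2,\qquad\theta_2=\sqrt\pi\Big(\mathrm{sech}^2\frac{\beta\omega_0}2-\frac1{\sqrt2}\Big). \tag{36}$$

By (32), TC gives the better Born approximation when

$$\cosh^2(\beta\omega_0/2)>2\sqrt2, \tag{37}$$

that is, for $\beta\omega_0$ above about 2.22. At higher temperatures TCL is better, although the interaction does not commute with $H_S$.

At the centre of the line, (32) also gives

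$$\lim_{x\to0}\big(\chi_1^{\rm TC}-\chi_1^{\rm TCLE}\big)=iw\,\frac{\theta_2-\bar\theta_2}{\theta_1^2}.$$

In the narrow-band limit this equals $-iw\sqrt{2/\pi}$. The agreement through order $\lambda^2$ found in Ref. [4] is therefore not uniform in frequency.

### (3) *A three-level system with a commuting interaction*

We add a level $|2\rangle$ and take $H_S=\Omega(|0\rangle\langle0|+|1\rangle\langle1|)$ with $\Omega>0$. The reservoir is (34) with $\omega_0=0$. Now $[H_S,H_{SR}]=0$.

Let $A=|1\rangle\langle2|$ and $B=A^\dagger$. The phase symmetry above, together with phase rotations of $|2\rangle$, allows $\mathcal V=\mathbb CA$. Here $\nu=\Omega$ and $w\ne0$. For $\beta\to0$ at fixed $\beta\Omega$, Appendix C gives $\theta_1<0$ and

$$\theta_2=-\sqrt2\,\bar\theta_2\ne0. \tag{38}$$

The leading error of the TCL Born approximation is thus $\sqrt2$ times that of TC in magnitude. Models (2) and (3) are counterexamples to the two halves of the rule suggested in Ref. [4].

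## VII. Summary and concluding remarks

We have bounded every order of the TC and TCL expansions uniformly in time, independently of the system Hamiltonian. The bounds (23) grow geometrically with the order instead of factorially. For exponentially decaying correlations, an exact time-local equation therefore exists at finite coupling. The first model shows that the moment condition cannot be dropped, and that the threshold is within a factor of eight of the best possible one.

All four expressions of the admittance converge to the Kubo formula uniformly in frequency, with the error (28). At resonance they fall into two classes, TC and TCL, and (32) decides between them for a nondegenerate line. The TCLE method has the same leading resonant error as the relaxation TCL method at every order, although it requires no time-ordered exponential.

The results assume a Gaussian reservoir and bounded system operators $X_p$. The rate $\Gamma$ sums over all coupling operators, so it grows when many spins are coupled separately. Result 1 covers algebraically decaying correlations up to the order for which their moments exist. Results 2 and 3 require exponential decay and nonzero temperature, and we have not extended them beyond that case.

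## Appendix A: Derivation of the estimates (25)

We take $\tau=1$ and $|x|\le x_0$, so that $|x|g\le1/24$. Put $\bar k=\sum_m|x|^mk_m$.

**The kernel and the collision operator.** By (14), $\int k_m(u)e^{u/2}du$ is at most the number $b_m$ formed from the function $ge^{-u/2}$. We use $\sum_{m\ge1}\mathrm{Cat}_{m-1}z^m=(1-\sqrt{1-4z})/2$ to obtain

$$\int_0^\infty\bar k(u)e^{u/2}du\le\frac{1-\sqrt{1/3}}4<\frac18,\qquad\sum_m|x|^m\gamma_m\le\frac{1-\sqrt{2/3}}4<\frac1{16}. \tag{A1}$$

These are the first two estimates in (25). The series in (17) converge absolutely, so those identities hold for complex $x$. Also $\|V(s,t)\|\le e^{(t-s)/16}$. None of these norms changes on passing to the Schrödinger picture.

**An integral inequality.** Suppose that a locally bounded $F\ge0$ obeys

$$F(t)\le Me^{-t/4}+\int_0^tdu\,\bar k(u)e^{u/4}\int_{t-u}^tF(r)\,dr. \tag{A2}$$

Let $F_T=\sup_{t\le T}e^{t/4}F(t)$. For $t\le T$, the inner integral is at most $4F_Te^{-(t-u)/4}$. By (A1), $F_T\le M+F_T/2$. Hence $F(t)\le2Me^{-t/4}$.

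**The limit of $C(t)$.** Fix $h\ge0$ and let $F(t)=\|C(t+h)-C(t)\|$. Duhamel's formula gives

$$\|V(t+h-u,t+h)-V(t-u,t)\|\le e^{u/16}\int_{t-u}^tF(r)\,dr.$$

We have $C(t)=\int_0^tK(u)V(t-u,t)\,du$. In the corresponding integral for $C(t+h)$, the part $u>t$ is at most $e^{-t/4}/8$ by (A1). Thus (A2) holds with $M=1/8$. It follows that $C(t)$ converges uniformly in $x$, and that $\|\delta C(t)\|\le e^{-t/4}/4$.

**The initial correlation.** The thermal functions $J_{pq}(z)$ are bounded and analytic in $-\beta<\mathrm{Im}\,z<0$, with $J_{pq}(t-i\beta)=J_{qp}(-t)$. Apply the Phragmén–Lindelöf principle to $e^{\pm z}\sum\zeta_{pq}J_{pq}(z)$, with arbitrary phases $\zeta_{pq}$. It gives

$$\sum_{p,q}|J_{pq}(z)|\le\tfrac g4e^{-|\mathrm{Re}\,z|}$$

throughout the strip. We expand

$$\rho_{TE}=Z^{-1}\rho_S\rho_R\exp_\leftarrow\Big\{-\int_0^\beta H_{SR}(-i\sigma)\,d\sigma\Big\},$$

where $Z$ normalizes the trace. Chords may now end at imaginary times.

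The system factor $\rho_SX_{p_1}(-i\sigma_1)\cdots X_{p_l}(-i\sigma_l)$, with $\sigma_1\ge\dots\ge\sigma_l$, is a product of the $X_p$ with nonnegative powers of $\rho_S$ whose exponents sum to 1. By Hölder's inequality its trace norm is at most 1. The commutator with $A$ contributes a factor 2.

Chords with two imaginary ends have total weight at most $|x|g\beta^2/8\le1/8$. Hence $|Z-1|\le e^{1/8}-1$, and $Z^{-1}$ is analytic and bounded.

A *mixed* chord has one imaginary end and one real end $r$. Its weight, integrated over the imaginary end, is at most $|x|g\beta e^{-r}/2\le e^{-r}$.

The sum over all sets of chords whose real ends lie in $[0,r]$ is therefore bounded by $ce^{r/24}$. This proves that $a(t)$ is analytic in $x$, with $\|a(t)\|\le ce^{t/24}$.

**The inhomogeneous terms.** In a diagram of $\dot a+iL_Sa$, order the real and mixed chords by decreasing latest real end. If a block of real chords separates from the rest before any mixed chord is met, the diagram belongs to the convolution in (5).

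The remaining diagrams make up $\bar I(t)$. In each of them, either the first chord is mixed, or the first mixed chord has its real end $r$ inside the span $[t-u,t]$ of the irreducible set of real chords preceding it. All subsequent chords have their real ends in $[0,r]$, with $r=t$ in the first case. Consequently,

$$\|\bar I(t)\|\le c\Big\{e^{-t/2}+\int_0^tdu\,\bar k(u)\int_{t-u}^te^{-r/2}dr\Big\}\le\tfrac54\,c\,e^{-t/2}.$$

Equation (6) gives $a(s)=V(s,t)a(t)-\int_s^tV(s,r)I(r)\,dr$. Substitution into (5) yields

$$I(t)=\bar I(t)-\int_0^tds\,K(t-s)\int_s^tV(s,r)I(r)\,dr.$$

Thus $\|I(t)\|$ satisfies (A2), and $\|I(t)\|\le ce^{-t/4}$. The bound on $S$ follows from (7).

## Appendix B: The resolvent at weak coupling

We have $C=xC_1+O(x^2)$. Since $L_S$ is diagonalizable, $\|(L_S-\omega)^{-1}\|\le c''/d(\omega)$ for some $c''$. If $d(\omega)\ge Yx$ with a sufficiently large fixed $Y$, the Neumann series gives $\|G(\omega)\|\le2c''/d(\omega)$.

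Any other point with $\mathrm{Im}\,\omega\ge0$ has the form $\omega=\nu+xy$, with $|y|\le Y$ and $\mathrm{Im}\,y\ge0$. Decompose $i(L_S-\omega)-C$ into blocks with respect to $\Pi_\nu$ and $1-\Pi_\nu$. For small $x$ the second diagonal block has a bounded inverse, and the off-diagonal blocks are $O(x)$. The Schur complement on $\Pi_\nu\mathcal V$ is therefore

$$x\{-iy-\Pi_\nu C_1\Pi_\nu+O(x)\}.$$

By (F), the expression in braces has a uniformly bounded inverse on this compact set of $y$. Block inversion gives $G=x^{-1}r_\nu(y)+O(1)$. This proves (30). It also shows that $G$ has no pole with $\mathrm{Im}\,\omega\ge0$, which is (R).

## Appendix C: The fourth-order coefficients for models (2) and (3)

We use the interaction picture and the limit $\beta\to0$. After the phases $e^{\pm i\omega_0t}$ are absorbed into $R$ and $R^\dagger$, a contraction equals $p_0f$ when $R$ stands to the left of $R^\dagger$, and $p_1f$ otherwise.

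Consider four times $t_1>t_2>t_3>t_4$. The irreducible pairings are the nested one, (14)(23), and the crossed one, (13)(24). Integrating their factors $f$ at fixed $t_1$ gives

$$W_{\rm n}=\iint_{u>v>0}(u-v)f(u)f(v)\,du\,dv,\qquad W_{\rm c}=\iint_{u,v>0}\min(u,v)f(u)f(v)\,du\,dv.$$

For $f=e^{-t^2/2}$,

$$W_{\rm n}+W_{\rm c}=\int_0^\infty f(u)\,du\int_0^\infty vf(v)\,dv=\sqrt{\pi/2},$$

and polar coordinates give

$$2W_{\rm n}+W_{\rm c}=\iint_{u,v>0}\max(u,v)f(u)f(v)\,du\,dv=\sqrt\pi.$$

It follows that $W_{\rm c}=\sqrt2\,W_{\rm n}$.

**Model (2).** On either side of $|1\rangle\langle0|$, the vertices alternate in time between $\sigma_-R^\dagger$ and $\sigma_+R$, beginning with the former. Each side carries an even number of vertices. A single chord gives $K_1(u)e^{i\nu u}=-(p_0+p_1)f(u)=-f(u)$.

At fourth order all signs are positive, and every irreducible pairing carries the factor $p_0p_1$. The allowed pairings are as follows.

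| Vertices acting from the left | Irreducible pairings |
|---|---|
| all four, or none | one nested each |
| {1,2} or {3,4} | one nested each |
| {1,3}, {2,4}, {1,4} or {2,3} | one nested and one crossed each |

Hence $\bar\theta_2=4p_0p_1(2W_{\rm n}+W_{\rm c})$. Equation (35) gives $\theta_2=\bar\theta_2-(W_{\rm n}+W_{\rm c})$. Since $4p_0p_1=\mathrm{sech}^2(\beta\omega_0/2)$, we obtain (36).

**Model (3).** Here $p_0=p_1=1/2$, and only multiplications from the left act on $|1\rangle\langle2|$. Thus $K_1(u)e^{i\nu u}=-f(u)/2$ and $\bar\theta_2=W_{\rm n}/4$. Equation (35) gives $\theta_2=-W_{\rm c}/4$, which proves (38).
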